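# One function coordinatizes the total hierarchy obtained from factorization in loop groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Dorfmeister, Gradl and Szmigielski attached a positive and a negative hierarchy of PDEs to each nontwisted affine Kac–Moody algebra $\mathfrak g$ and parabolic subalgebra $\mathfrak p$, and coordinatized them by $\ell=\operatorname{rank}\mathfrak g$ functions. We show that one function suffices, if rational expressions in its derivatives along the first positive and first negative flow are allowed. Up to a finite group, every nonconstant gauge invariant function will do. More precisely, for every affine $\mathfrak g$, twisted or not, the differential subfields of the function field of the total hierarchy are the constants and the fixed fields of groups of Dynkin diagram automorphisms. As a consequence, the first positive potential determines all negative potentials rationally, for every $\mathfrak p$. If only the first positive flow is used, exactly $\ell$ functions are needed.

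**Table of Contents**

§0. Introduction
§1. Affine algebras and potentials
§2. The positive hierarchy
§3. The function field of the total hierarchy
§4. Differential subfields
§5. The total hierarchy in terms of one function
Appendix A. Proof of Lemma (4.3.1)
References

## Introduction

Drinfeld and Sokolov [1] and Wilson [2] associated with every affine Kac–Moody algebra a hierarchy of modified KdV type and a two-dimensional Toda system. Dorfmeister, Gradl and Szmigielski [3] derived both from one factorization problem, which also involves a parabolic subalgebra $\mathfrak p$. The factorization produces potentials $\Omega^{\mathfrak p}_j$ and commuting flows $\partial_j$ for positive and negative $j$. Together these form the total hierarchy. We write $\partial_x=\partial_1$ and $\partial_y=\partial_{-1}$.

The main result of [3] is a coordinatization theorem for nontwisted $\mathfrak g$. All positive potentials are $\partial_x$-differential polynomials in $\ell$ suitably chosen entries of $\Omega_1^{\mathfrak p}$ [3, Theorems (6.3.2) and (6.5.1)]. These entries also determine $\Omega_{-1}^{\mathfrak p}$, provided that $\operatorname{Ker}\operatorname{ad}E\cap\mathfrak g^{(-1)}=0$ [3, Proposition 7.3.2]. The parametrization of the remaining cases is posed there as an open question.

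We replace the $\ell$ chosen functions by one arbitrary function. The gauge invariant functions of the total hierarchy lie in the field $L$ generated under $\partial_x,\partial_y$ by the generic solution of the Toda system
$$(\log X_j)_{xy}=\sum_i a_{ij}X_i,\qquad \prod_jX_j^{a_j}=\text{const}.$$
The finite group $\Pi$ of Dynkin diagram automorphisms acts on $L$ by permuting the $X_j$. Our main result, Theorem (4.1.1), is the following.

*For every affine $\mathfrak g$ and every nonconstant $Y\in L$, the field generated by the derivatives $\partial_x^k\partial_y^mY$ is the fixed field of the stabilizer of $Y$ in $\Pi$.*

For any $\mathfrak p$ one may take for $Y$ a single entry of $\Omega_{-1}^{\mathfrak p}$. For $E_8^{(1)}$, where [3] uses eight functions, any one nonconstant element of $L$ generates $L$. The theorem also implies that the $\ell$ functions of [3] parametrize all potentials rationally, with no condition on $\mathfrak p$. Our expressions are rational where those of [3] are polynomial, and Section 5.2 shows that this cannot be avoided.

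The closest earlier results are these. For the Borel subalgebra, Feigin and Frenkel [4] identified the jets of the $\ell$ modified KdV variables with coordinates on a homogeneous space, in all affine types. Liu, Wu and Zhang [5] expressed the dressing operator for any $\mathfrak p$ through the Drinfeld–Sokolov variables and the derivatives of $\log\tau$. Our preliminary Theorem (2.1.1) is a parabolic version of the theorem of [4], proved in the same spirit. The positive hierarchy can be written in terms of a tau function [5, 6, 7], but the coordinates used there are again $\ell$ functions, namely $\partial_x\partial_j\log\tau$ for $\ell$ different flows $\partial_j$. Negative flows are studied in [8, 9].

That *some* element generates $L$ follows from Pogudin's primitive element theorem [10]. That theorem produces a generator as a generic polynomial, and it does not decide whether a given function generates. The new statement here is that every function does, up to its stabilizer. Particular differential substitutions for equations of sine-Gordon type are listed in [11]. For ordinary differential equations, the analogous absence of intermediate fields is Nishioka's irreducibility; see [12, §7]. Our main tool is the parameterized Galois theory of Cassidy and Singer [13].

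The paper is organized as follows. In §1 we put the equations of [3] in algebraic form. In §2 we extend the coordinatization of the positive hierarchy to twisted algebras and show that the $\ell$ functions are free. In §3 we describe $L$, and in §4 we classify its differential subfields. §5 contains the consequences for the total hierarchy and examples. One lemma is proved in Appendix A.

Two questions remain open. We do not bound the order of the derivatives of $Y$ that are needed. We also do not treat arbitrary functions that fail to be gauge invariant.

## §1. Affine algebras and potentials

**1.1** Let $(a_{ij})$, $i,j\in I=\{0,\dots,\ell\}$, be a generalized Cartan matrix of affine type, twisted or not. Its labels satisfy $\sum_ja_{ij}a_j=0$ and $\sum_ia_i^\vee a_{ij}=0$. Every proper principal submatrix is nonsingular [14, Ch. 4].

Let $\mathfrak g$ be the derived Kac–Moody algebra modulo its center, with Chevalley generators $e_i,f_i,h_i$ and invariant form $(\cdot|\cdot)$. The $h_i$ span a space $\mathfrak h$ of dimension $\ell$, and their only linear relation is $\sum a_i^\vee h_i=0$. The forms $\alpha_j\in\mathfrak h^*$ given by $\alpha_j(h_i)=a_{ij}$ are distinct, span $\mathfrak h^*$, and satisfy $\sum a_j\alpha_j=0$.

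Let $\mathfrak g=\bigoplus\mathfrak g_k$ be the canonical grading, in which every $e_i$ has degree 1. Put $E=\sum e_i$ and $\mathfrak s=\operatorname{Ker}\operatorname{ad}E$. By [14, Ch. 14], $\mathfrak s$ is abelian and
$$\mathfrak g=\mathfrak s\oplus[E,\mathfrak g],\qquad \dim\mathfrak g_k=\ell+\dim\mathfrak s_k. \tag{1.1.1}$$
We fix a homogeneous basis $E_j$ of $\mathfrak s$, indexed by the exponents with multiplicity, with $E_1=E$ and $E_{-1}=\sum a_i^\vee f_i$.

A proper subset $J\subset I$ defines a second grading $\mathfrak g=\bigoplus\mathfrak g^{(k)}$, in which $e_i$ has degree 0 for $i\in J$ and degree 1 otherwise. Put $\mathfrak p=\mathfrak g^{(\ge0)}$ and $\mathfrak q=\mathfrak g^{(<0)}$. The algebra $\mathfrak g^{(0)}$ is finite-dimensional and reductive, and $E=E^{(0)}+E^{(1)}$. The *entries* of an element of $\mathfrak g$ are its coordinates in a basis homogeneous for both gradings.

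**1.2** Let $U_-$ and $U_+$ be the prounipotent groups of the completions of $\mathfrak g_{<0}$ and $\mathfrak g_{>0}$. Let $\Gamma_\pm\subset U_\pm$ be the subgroups corresponding to $\mathfrak s$. Let $T$ be the torus with Lie algebra $\mathfrak h$ whose characters are generated by the $\alpha_i$.

Denote by $\mathcal O$ the ring of regular functions of $(g^-,g^+)\in U_-\times TU_+$. We define potentials $\Omega_j$ and derivations $\partial_j$ of $\mathcal O$ by
$$\Omega_j=\big(g^-E_j(g^-)^{-1}\big)_{\ge0}+\big(g^+E_j(g^+)^{-1}\big)_{<0}, \tag{1.2.1}$$
$$\partial_jg^\pm=\Omega_jg^\pm-g^\pm E_j. \tag{1.2.2}$$
These are the equations (5.3.3) and (5.3.5) of [3] for the Borel subalgebra. An identity in $\mathcal O$ therefore holds along every solution obtained by factorization.

Equation (1.2.2) gives $[\partial_i,\partial_j]g^\pm=Rg^\pm$ with $R=\partial_i\Omega_j-\partial_j\Omega_i-[\Omega_i,\Omega_j]$. Thus $R$ lies in the Lie algebras of both $U_-$ and $TU_+$, and so $R=0$. The flows commute with one another and with right translation by $\Gamma_-\times\Gamma_+$. These translations leave every $\Omega_j$ unchanged.

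**1.3** Let $Q$ and $N$ be the subgroups of $U_-$ corresponding to $\mathfrak q$ and $\mathfrak g^{(0)}\cap\mathfrak g_{<0}$. Write $g^-=n\,g^-_{\mathfrak p}$ with $n\in N$ and $g^-_{\mathfrak p}\in Q$, and put $g^+_{\mathfrak p}=n^{-1}g^+$. This pair satisfies (1.2.2) with the potentials
$$\Omega_j^{\mathfrak p}=n^{-1}\Omega_jn-n^{-1}\partial_jn. \tag{1.3.1}$$
These are the potentials of [3] for $\mathfrak p$, on the dense open set where the Levi component of $g_{\mathfrak p}^+$ has a Gauss decomposition. In particular, for $g=g_{\mathfrak p}^-$,
$$\Omega_1^{\mathfrak p}=(gEg^{-1})^{(\ge0)},\qquad (\partial_xg)g^{-1}=-(gEg^{-1})^{(<0)}. \tag{1.3.2}$$
We put $\mathfrak z=\mathfrak s\cap\mathfrak q$ and $\Gamma_Q=\Gamma_-\cap Q$. The element $n$ and all $\Omega_j^{\mathfrak p}$ are invariant under $\Gamma_Q\times\Gamma_+$.

## §2. The positive hierarchy

**2.1** Let $\mathcal A_{\mathfrak p}\subset\mathbb C[Q]$ be the algebra generated by the entries of $\Omega_1^{\mathfrak p}$ and their $\partial_x$-derivatives.

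**Theorem (2.1.1).** *We have $\mathcal A_{\mathfrak p}=\mathbb C[Q]^{\Gamma_Q}$. There are $\ell$ entries of $\Omega_1^{\mathfrak p}$ which, together with their $\partial_x$-derivatives, are algebraically independent and generate $\mathcal A_{\mathfrak p}$.*

**Proof.** Write $g=e^\xi$, and identify $\eta\in\mathfrak g^{(>0)}$ with the function $(\eta|\xi)$. The ring $\mathbb C[Q]^{\Gamma_Q}$ is a positively graded polynomial ring. Its cotangent space at the identity is
$$M=\{\eta\in\mathfrak g^{(>0)}:(\eta|\mathfrak z)=0\}.$$
By (1.3.2), $\partial_x$ acts on $M$ as $-\operatorname{ad}E$. For $b\in\mathfrak g^{(0)}$, the function $(b|\Omega_1^{\mathfrak p})$ has linear part $[E^{(1)},b]$.

We claim that these linear parts generate $M$ under $\operatorname{ad}E$. Let $\mathfrak q'\supset\mathfrak z$ be the annihilator in $\mathfrak q$ of the submodule they generate. If $\xi\in\mathfrak q'$, the $\mathfrak g^{(0)}$-component of $[E,\xi]$ vanishes. Hence $[E,\xi]$ lies in $\mathfrak q$, and by invariance of the form it lies in $\mathfrak q'$. Since $\operatorname{ad}E$ raises the canonical degree and $\mathfrak q\subset\mathfrak g_{<0}$, some power of $\operatorname{ad}E$ kills $\xi$. By (1.1.1), $\xi\in\mathfrak z$. This proves the claim.

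Next we show that $\operatorname{ad}E$ is injective on $M$. Let $\omega$ be the antilinear compact involution for the rescaled generators $e_i/\sqrt{a_i^\vee}$ and $\sqrt{a_i^\vee}f_i$. Then $\omega E=-E_{-1}$, so $\omega\mathfrak s=\operatorname{Ker}\operatorname{ad}E_{-1}\supset\mathfrak s$, and hence $\omega\mathfrak s=\mathfrak s$. If $\eta\in M\cap\mathfrak s$, then $\omega\eta\in\mathfrak z$ and $(\eta|\omega\eta)=0$. This Hermitian form is definite on $\mathfrak g_{>0}$ [14, Theorem 11.7], so $\eta=0$.

Thus $M$ is a free graded $\mathbb C[\partial_x]$-module, with a basis consisting of linear parts of entries of $\Omega_1^{\mathfrak p}$. Its rank is $\dim M_k$ for large $k$, which is $\ell$ by (1.1.1). The chosen entries and their derivatives are homogeneous and map to a basis of the cotangent space. They are therefore free generators of $\mathbb C[Q]^{\Gamma_Q}$. ∎

In particular, with $\partial_x$ alone one cannot use fewer than $\ell$ functions, even in rational expressions.

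## §3. The function field of the total hierarchy

**3.1** Write $g^+=g^0\tilde g$ with $g^0\in T$ and $\tilde g\in U_+$. Put
$$u=-(\partial_xg^0)(g^0)^{-1},\qquad v=-(\partial_yg^0)(g^0)^{-1},\qquad X_i=a_i^\vee\,(g^0)^{-\alpha_i}.$$
By (1.2.1) and (1.2.2), $\Omega_1=E-u$ and $\Omega_{-1}=\sum X_if_i$. Together with the zero curvature condition this gives
$$\partial_xX_i=\alpha_i(u)X_i,\qquad \partial_yX_i=\alpha_i(v)X_i,\qquad \partial_yu=\partial_xv=\sum_iX_ih_i. \tag{3.1.1}$$
Hence, with $\kappa=\prod(a_j^\vee)^{a_j}$,
$$(\log X_j)_{xy}=\sum_ia_{ij}X_i,\qquad\prod_jX_j^{a_j}=\kappa. \tag{3.1.2}$$
Let $u^{(k)}=\partial_x^ku$ and $v^{(k)}=\partial_y^kv$. Adjoining a vector to a ring will mean adjoining its $\ell$ components.

**Proposition (3.1.1).** *The ring $\mathcal T=\mathcal O^{\Gamma_-\times\Gamma_+}$ is the polynomial ring $\mathbb C[T][u,u',\dots,v,v',\dots]$.*

**Proof.** Theorem (2.1.1) with $J=\emptyset$ gives $\mathbb C[U_-]^{\Gamma_-}=\mathbb C[u,u',\dots]$. By (1.2.2) we have $v=(\tilde gE_{-1}\tilde g^{-1})_0$ and $(\partial_y\tilde g)\tilde g^{-1}=-(\tilde gE_{-1}\tilde g^{-1})_{>0}$. The automorphism $e_i\mapsto a_i^\vee f_i$, $f_i\mapsto e_i/a_i^\vee$ exchanges $E$ and $E_{-1}$, so the same theorem gives $\mathbb C[U_+]^{\Gamma_+}=\mathbb C[v,v',\dots]$. ∎

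The ring $\mathcal T$ contains the entries of all $\Omega_j$ and is stable under all flows. By (1.3.1) it also contains every differential polynomial in the $\Omega_j^{\mathfrak p}$ that is invariant under $N$-valued gauge transformations. We denote its field of fractions by $L$.

From now on, *differential* refers to $\partial_x$ and $\partial_y$ only. All fields contain $\mathbb C$ and all homomorphisms are $\mathbb C$-linear. We write $K\{Y\}$ and $K\langle Y\rangle$ for the differential ring and field generated by $Y$ over $K$. The $X_i$ generate $L$ as a differential field.

We use two standard facts [15, Ch. II]. First, derivations extend uniquely to algebraic extensions. Second:

(LD) If a subfield $K$ of a field $F$ is stable under a set of commuting derivations of $F$, then $K$ and the constants of $F$ are linearly disjoint over the constants of $K$.

**3.2** For $n\ge0$ put
$$L_n=\mathbb C(T)(v,v',\dots)(u,\dots,u^{(n-1)}),\qquad L_{-1}=\mathbb C(v,v',\dots).$$
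For $\psi\in\mathfrak h$ and $n\ge1$, let $D_n^\psi$ be the partial derivative with respect to $u^{(n-1)}$ in the direction $\psi$. Let $D_0^\psi$ be the derivation that kills all $u^{(k)}$ and $v^{(k)}$ and satisfies $D_0^\psi X_i=\alpha_i(\psi)X_i$.

By (3.1.1), $\partial_yu^{(k)}$ has components in $L_k$, and $\partial_xv^{(k)}$ has components in $L_0$. Therefore $\partial_yL_n\subset L_n$ and $\partial_xL_n\subset L_{n+1}$. For $Y\in L_n$ we have
$$D^\psi_{n+1}\partial_xY=D_n^\psi Y\quad(n\ge0),\qquad D_n^\psi\partial_yY=\partial_yD_n^\psi Y\quad(n\ge1). \tag{3.2.1}$$
In each identity the difference of the two sides is a derivation that vanishes on the generators of $L_n$. The identities therefore also hold for $Y$ algebraic over $L_n$.

Exchanging $x$ with $y$ and $u$ with $v$ defines $\bar L_m$ and $\bar D_m^\psi$. Every statement below has a mirror image under this exchange. We call the elements $D_n^\psi Y$ for $Y\in L_n$, and $\bar D_m^\psi Y$ for $Y\in\bar L_m$, the *symbols* of $Y$. Here $n,m\ge0$.

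**3.3** The next lemma says that the system has no characteristic integrals. This is known and can be deduced from [4]. We give a direct proof.

**Lemma (3.3.1).** *If $Y\in L\setminus\mathbb C$, then the elements $\partial_y^jY$, $j\ge1$, are algebraically independent. In particular, the $\partial_y$-constants of $L$ and of its algebraic closure are the complex numbers.*

**Proof.** Suppose first that $Y\notin\mathbb C(u,u',\dots)$, and let $m\ge0$ be least with $Y\in\bar L_m$. Then $\bar D_m^\psi Y\ne0$ for some $\psi$. By the mirror image of (3.2.1), $\partial_y^jY$ lies in $\bar L_{m+j}$ and depends on $v^{(m+j-1)}$. The assertion follows.

Now let $Y\in\mathbb C(u,u',\dots)$. Then $\partial_yY=\sum X_iS_iY$, where $S_i$ is the derivation of $\mathbb C[u,u',\dots]$ with $S_iu^{(k)}=X_i^{-1}(\partial_x^kX_i)h_i$. If some $S_iY\neq0$, the first case applies to $\partial_yY$. So it suffices to show that $S_iY=0$ for all $i$ forces $Y\in\mathbb C$.

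Give $u^{(k)}$ the weight $k+1$; then $S_i$ lowers weights by one. Let $f$ be the numerator or the denominator of $Y$ in lowest terms. Then $f$ divides $S_if$, so $S_if=0$.

Suppose that $f$ is not constant, and let $f_d$ be its lowest nonzero part of positive polynomial degree $d$. The terms of degree $d-1$ in $S_if$ give $D_1^{h_i}f_d=0$. Since $\sum a_i^\vee h_i=0$, the terms of degree $d$ in $\sum a_i^\vee S_if$ give $Sf_d=0$, where $S$ is the derivation defined by
$$Su=0,\qquad Su^{(k)}=\mu u^{(k-1)}\ \ (k\ge1),\qquad\mu\psi=\sum_ia_i^\vee\alpha_i(\psi)h_i.$$
The map $\mu$ is invertible. Indeed, $\mu\psi=0$ forces all $\alpha_i(\psi)$ to be equal, and then they vanish because $\sum a_i\alpha_i=0$. Since $[D_k^\psi,S]=D_{k+1}^{\mu\psi}$ for $k\ge1$, all partial derivatives of $f_d$ vanish. This is a contradiction. ∎

**3.4** Solutions cannot blow up as a constant parameter tends to a limit.

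**Lemma (3.4.1).** *Let $F$ be a differential field, and let the derivations act on $F((t))$ coefficientwise. Every differential homomorphism $\mathcal T\to F((t))$ has its image in $F[[t]]$.*

**Proof.** Let $m_i$ be the order in $t$ of the image of $X_i$, and let $c_i\neq0$ be its leading coefficient. By (3.1.2), $\sum a_im_i=0$.

Suppose that $m=\min m_i<0$. Then $I'=\{i:m_i=m\}$ is a proper subset of $I$. Logarithmic derivatives lie in $F[[t]]$, so the coefficient of $t^m$ in (3.1.2) gives $\sum_{i\in I'}a_{ij}c_i=0$ for all $j\in I'$. This contradicts the nonsingularity of proper principal submatrices.

Hence all $m_i=0$. By (3.1.1), the images of $u$, $v$ and their derivatives also lie in $F[[t]]$. ∎

## §4. Differential subfields

**4.1** Let $\Pi$ be the group of permutations $\pi$ of $I$ with $a_{\pi(i)\pi(j)}=a_{ij}$. It acts faithfully on $L$ by the differential automorphisms $X_i\mapsto X_{\pi(i)}$. We write $\Pi_Y$ for the stabilizer of $Y$.

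**Theorem (4.1.1).** *Every differential subfield $K\ne\mathbb C$ of $L$ is the fixed field of a subgroup of $\Pi$. In particular, for every $Y\in L\setminus\mathbb C$,*
$$\mathbb C\langle Y\rangle=L^{\Pi_Y}.$$

The proof occupies the rest of this section. Sections 4.2–4.4 are used to show that $L$ is algebraic over $K$. Section 4.5 identifies the Galois group.

**4.2** We begin with a linear equation for the symbols.

**Lemma (4.2.1).** *Let $Y\in L_n$, $n\ge0$. Then $D_n^\psi Y$ satisfies a nontrivial homogeneous linear differential equation in $\partial_y$ with coefficients in $\mathbb C\langle Y\rangle$.*

**Proof.** Put $Y_{km}=\partial_x^k\partial_y^mY$, and choose $n'$ with $Y\in\bar L_{n'}$. The $r^2$ elements $Y_{km}$ with $1\le k\le r$ and $0\le m<r$ lie in $L_{n+r}\cap\bar L_{n'+r}$. This field has transcendence degree $\ell(n+n'+2r+1)$. For large $r$ the $Y_{km}$ therefore satisfy a polynomial relation $\Phi=0$ over $\mathbb C$.

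Take $\Phi\ne0$ of least degree, and let $k$ be the largest first index that occurs in it. Applying $D_{n+k}^\psi$ and using (3.2.1), we obtain
$$\sum_m\frac{\partial\Phi}{\partial Y_{km}}\;\partial_y^m\big(D_n^\psi Y\big)=0.$$
By the minimality of the degree, not all coefficients vanish. ∎

**4.3** A transcendental solution of a linear equation can be moved in a one-parameter family. We prove the following precise form in Appendix A.

**Lemma (4.3.1).** *Let $K$ be a differential subfield of $L$. Let $Z\in L$ be transcendental over $K$ and satisfy a nontrivial homogeneous linear equation in $\partial_y$ over $K$. Then there are an algebraically closed differential field $F\supset K$ and a differential $K$-algebra homomorphism*
$$\iota:K\{Z\}\to F[s,s^{-1}],\qquad\partial_xs=\partial_ys=0,$$
*with the following properties.*

*(a) $\iota(Z)\notin F$.*

*(b) For every $c\in F^\times$ with $\partial_yc=0$, the map $\iota$ followed by $s\mapsto c$ is injective.*

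The main step is to show that a symbol cannot move in this way.

**Proposition (4.3.2).** *Let $K$ be a differential subfield of $L$, and let $Z$ be a symbol of an element of $K$. If $L$ is algebraic over $K\langle Z\rangle$, then $L$ is algebraic over $K$.*

**Proof.** By symmetry we may take $Z=D_n^\psi Y$ with $Y\in K\cap L_n$. Suppose that the conclusion fails. Then $Z$ is transcendental over $K$, and Lemmas (4.2.1) and (4.3.1) provide $F$ and $\iota$. Let $\mathcal C$ be the field of $\partial_y$-constants of $F$.

The finite extension of $K\langle Z\rangle$ generated by the $X_i$ is a differential field, so it equals $L$. By (b), $\iota$ is injective. It therefore extends to a differential embedding $\iota:L\to F'$, where $F'$ is a finite extension of $F(s)$.

We regard $F'$ as the function field of a smooth projective curve over $F$. At a place over $s=c$ its completion is $F((t))$, with $t^e=s-c$, or $t^e=1/s$ if $c=\infty$. We call the place *fixed* if $c\in\mathcal C\cup\{\infty\}$, and *moving* otherwise.

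*Step 1: $\iota(\mathcal T)$ is regular at all fixed places.*

For $c=0$ and $c=\infty$ the derivations act coefficientwise, so Lemma (3.4.1) applies. For $c\in\mathcal C^\times$, property (b) says that the valuation is trivial on $\iota(K\langle Z\rangle)$. It is then trivial on the algebraic extension $\iota(L)$.

In particular, evaluation at a chosen place over $s=1$ gives a differential embedding $\iota_1:L\to F$.

*Step 2: rigidity of differentials.*

Let $\Lambda$ be the $F$-space of Kähler differentials of $F$ over $\mathcal C$. The derivation $\partial_y$ acts on it and commutes with $d$. Setting $ds=0$ extends $d$ to a map $F'\to F'\otimes_F\Lambda$, which also commutes with $\partial_y$.

Let $V\subset\Lambda$ be a $\partial_y$-stable subspace, and let $f\in\mathcal T$ satisfy $d\iota(\partial_yf)\in F'\otimes V$. We claim that
$$d\iota(f)\equiv d\iota_1(f)\pmod{F'\otimes V}. \tag{4.3.1}$$

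Let $\eta$ be the image of $d\iota(f)$ in $F'\otimes(\Lambda/V)$. It is a vector-valued rational function on the curve, and $\partial_y\eta=0$.

At a fixed place $dt=0$, so $d$ acts on Laurent expansions coefficientwise. By Step 1, $\eta$ is regular there.

At a moving place $\partial_yt=-(\partial_yc)\,t^{1-e}/e\ne0$. If $\eta$ had a pole of order $k>0$ there, then $\partial_y\eta$ would have a pole of order $k+e$. So $\eta$ is regular there too.

Hence $\eta$ is constant on the curve. Evaluating it at the chosen place over $s=1$ gives (4.3.1).

*Step 3: the highest derivatives do not move.*

Choose a finitely generated $F[\partial_y]$-submodule $V_0\subset\Lambda$ with $d\iota(X_i)\in F'\otimes V_0$ for all $i$. The $X_i$ generate $L_0$ under $\partial_y$, so $d\iota(L_0)\subset F'\otimes V_0$. Evaluation gives $d\iota_1(L_0)\subset V_0$.

Let $W_k$ be the $F$-span of $d\iota_1(L_k)$, and put $V_k=V_0+W_k$. These spaces are $\partial_y$-stable. For every $k\geq 0$,
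$$d\iota(L_k)\subset F'\otimes V_k,\qquad d\iota(u^{(k)})\equiv d\iota_1(u^{(k)})\pmod{F'\otimes V_k}. \tag{4.3.2}$$
This follows by induction. Since $\partial_yu^{(k)}$ has components in $L_k$, the first assertion implies the second by Step 2. The two together imply the first assertion for $k+1$.

The ring $F[\partial_y]$ is left noetherian. Hence $V_0\cap\bigcup_kW_k$ is finitely generated and lies in some $W_{k_0}$. For $k\ge k_0$ it follows that $V_k\cap W_{k+1}=W_k$.

By Lemma (3.3.1) and (LD), the fields $\iota_1(L)$ and $\mathcal C$ are linearly disjoint over $\mathbb C$. The differentials of the images of the coordinates of $L$ are thus linearly independent in $\Lambda$. We conclude that for $k\ge k_0$ the $\ell$ components of $d\iota_1(u^{(k)})$ are linearly independent modulo $V_k$.

*Step 4: conclusion.*

Write $u=\sum u_b\psi_b$ in a basis of $\mathfrak h$. Take $k\ge\max(k_0,n)$ and put $Y'=\partial_x^{k+1-n}Y\in K\cap L_{k+1}$. The chain rule, (3.2.1) and (4.3.2) give
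$$d\iota(Y')\equiv\sum_b\iota\big(D_n^{\psi_b}Y\big)\,d\iota_1\big(u_b^{(k)}\big)\pmod{F'\otimes V_k}.$$
Since $\iota(Y')=Y'\in F$, the left side lies in $\Lambda$. By the independence proved in Step 3, every coefficient $\iota(D_n^{\psi_b}Y)$ lies in $F$. Thus $\iota(Z)\in F$, which contradicts (a). ∎

**4.4** We now consider subfields that contain their own symbols.

**Proposition (4.4.1).** *Let $K\ne\mathbb C$ be a differential subfield of $L$ that contains all symbols of its elements. Then $K=L$.*

**Proof.** Put $K_n=K\cap L_n$. For $n\ge0$ the derivations $D_n^\psi$ preserve $K_n$, and their field of constants in $L_n$ is $L_{n-1}$. By (LD), $K_n$ has transcendence degree at most $\ell$ over $K_{n-1}$. By Lemma (3.3.1), some $K_n$ has infinite transcendence degree over $\mathbb C$. Hence $K_{-1}\ne\mathbb C$.

The $D_0^\psi$ preserve $K_0$, and they act on the $X_i$ with distinct weights. Therefore
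$$\sum_iX_iP_i\in K,\ \ P_i\in L_{-1}\quad\Longrightarrow\quad X_iP_i\in K\ \text{ for all }i. \tag{4.4.1}$$

Put $B_m=\mathbb C(v,\dots,v^{(m-1)})$, with $B_0=\mathbb C$. Let $m\ge1$ be least such that $K'=K\cap B_m\ne\mathbb C$. The derivations $\bar D_m^\psi$ preserve $K'$, and their constants in $K'$ are $\mathbb C$. By (LD), a transcendence basis $Y_1,\dots,Y_r$ of $K'$ over $\mathbb C$ stays algebraically independent over $B_{m-1}$. So we can choose $\psi_1,\dots,\psi_r$ such that the matrix $(\bar D_m^{\psi_b}Y_{b'})$ is invertible.

It follows that there are unique $c_b\in K$ with
$$\partial_x=\sum_bc_b\bar D_m^{\psi_b}\quad\text{on }K'.$$
Since $\partial_xB_m\subset\sum_iX_iB_m$, Cramer's rule gives $c_b\in\sum_iX_iB_m$. By the mirror image of Lemma (3.3.1), some $c_b\ne0$.

On $B_m$, each $\bar D_m^\psi$ commutes with $\partial_x$ and with the $\bar D_m^{\psi_b}$. Hence $\bar D_m^\psi c_b=0$, that is, $c_b\in\sum_iX_iB_{m-1}$. By (4.4.1), $K$ contains an element $X_iP$ with $0\ne P\in B_{m-1}$.

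We claim that $P\in\mathbb C$. Otherwise $P\in B_k\setminus B_{k-1}$ for some $k$ with $1\le k<m$. Then
$$\bar D_k^\psi P/P=\bar D_k^\psi(X_iP)/(X_iP)\in K\cap B_k=\mathbb C.$$
A rational function with constant logarithmic derivative in some variable does not depend on that variable. So $P\in B_{k-1}$, a contradiction.

Thus $X_i\in K$ for some $i$. By (3.1.2) and (4.4.1), $K$ then contains $X_j$ for every neighbor $j$ of $i$. The Dynkin diagram is connected, so $K=L$. ∎

**4.5** It remains to find the generic solutions of (3.1.2) that are algebraic over $L$.

**Lemma (4.5.1).** *Every differential embedding $\sigma$ of $L$ into its algebraic closure belongs to $\Pi$.*

**Proof.** The elements $X_j'=\sigma(X_j)$ satisfy (3.1.2). Let $n\ge0$ be least such that all of them are algebraic over $L_n$. Applying $D_{n+1}^\psi$ to (3.1.2) and using (3.2.1), we get $\partial_y(D_n^\psi X_j'/X_j')=0$. By Lemma (3.3.1),
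$$D_n^\psi X_j'=\beta_j(\psi)X_j'\qquad\text{with }\beta_j\in\mathfrak h^*.$$

If $n\ge1$, then $\beta_j=0$, because a nontrivial exponential is not an algebraic function. The $X_j'$ would then be algebraic over $L_{n-1}$. Hence $n=0$. The mirror argument now shows that the $X_j'$ are algebraic over $\mathbb C(T)$.

Therefore $\partial_xX_j'=\beta_j(u)X_j'$, and (3.1.2) becomes
$$\sum_i\beta_j(h_i)X_i=\sum_ia_{ij}X_i'.$$
The $\beta_i$ are distinct, since $X_i'/X_k'\notin\mathbb C$ for $i\ne k$. Comparing the parts of weight $\beta_j$ under the $D_0^\psi$, we find $X_j'=c_jX_{\pi(j)}$ and $\beta_j=\alpha_{\pi(j)}$. Here $c_j\in\mathbb C$ and $\pi$ is a permutation of $I$.

The displayed equation now reads $a_{\pi(i)\pi(j)}=c_ia_{ij}$. Taking $i=j$ gives $c_i=1$. So $\sigma=\pi\in\Pi$. ∎

**4.6 Proof of Theorem (4.1.1).** Suppose that $L$ is not algebraic over $K$. The field $L$ is algebraic over a differential subfield as soon as the finitely many $X_i$ are. By Zorn's lemma there is therefore a maximal differential subfield $K'\supset K$ over which $L$ is not algebraic.

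Let $Z$ be a symbol of an element of $K'$. If $Z\notin K'$, then $L$ is algebraic over $K'\langle Z\rangle$ by maximality, which contradicts Proposition (4.3.2). So $K'$ contains all symbols of its elements. Proposition (4.4.1) gives $K'=L$, a contradiction.

Thus $L$ is algebraic over $K$. Every $K$-embedding of $L$ into its algebraic closure is then differential, and it lies in $\Pi$ by Lemma (4.5.1). Hence $L/K$ is Galois, and its group is the subgroup of $\Pi$ that fixes $K$. ∎

## §5. The total hierarchy in terms of one function

**5.1** We return to an arbitrary standard parabolic subalgebra $\mathfrak p$. Put $r=\dim\mathfrak s_{<0}/\mathfrak z$, which is finite.

**Theorem (5.1.1).** *Let $\mathfrak g$ be any affine algebra.*

*(a) Let $Y\in L\setminus\mathbb C$. The entries of all $\Omega_j$, positive and negative, lie in a Galois extension of $\mathbb C\langle Y\rangle$ of degree $|\Pi_Y|$. If $\Pi_Y=1$, they are rational functions of the $\partial_x^k\partial_y^mY$, and so is every $\partial_jY$.*

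*(b) The $\Omega_j^{\mathfrak p}$ are obtained from the $\Omega_j$ by $r$ quadratures. More precisely, their entries lie in a ring $\mathcal T[w_1,\dots,w_r]$ with all $\partial_jw_b\in\mathcal T$.*

*(c) For $i\notin J$, the coefficient of $f_i$ in $\Omega_{-1}^{\mathfrak p}$ is $X_i$, so this entry can serve as $Y$. The $\mathfrak h$-component of $\Omega_1^{\mathfrak p}$ has the form $-\sum_{i\notin J}\xi_ih_i$, where $\partial_y\xi_i=X_i-a_i^\vee$.*

*(d) The entries of all $\Omega_j^{\mathfrak p}$ are rational functions of the $\ell$ entries in Theorem (2.1.1) and their $\partial_x,\partial_y$-derivatives. No condition on $\mathfrak s\cap\mathfrak g^{(-1)}$ is needed.*

**Proof.** (a) This follows from Theorem (4.1.1), since $L$ contains these entries and is stable under all flows.

(b) Choose a graded complement of $\mathfrak s_{<0}$ in $\mathfrak g_{<0}$. Write $g^-=e^\zeta\gamma$, with $\zeta$ in the completion of this complement and $\gamma\in\Gamma_-$. Let $w_1,\dots,w_r$ be linear coordinates of $\log\gamma$ modulo $\mathfrak z$. Then $\mathcal O^{\Gamma_Q\times\Gamma_+}=\mathcal T[w_1,\dots,w_r]$, and this ring contains the entries of the $\Omega_j^{\mathfrak p}$. The group $\Gamma_-$ shifts the $w_b$ by constants and commutes with the flows. Hence $\partial_jw_b\in\mathcal T$.

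(c) Consider (1.3.1) with $j=-1$. Conjugation by $n$ changes only terms of canonical degree at most $-2$, and $n^{-1}\partial_yn\in\mathfrak g^{(0)}$. This gives the first claim. Let $\xi_i$ be the coefficient of $f_i$ in $\log g_{\mathfrak p}^-$. The remaining claims are the $\mathfrak h$-component of (1.3.2) and the $f_i$-component of (1.2.2) for $g_{\mathfrak p}^-$.

(d) Let $K$ be the differential field generated by $\mathcal A_{\mathfrak p}$. If $J=\emptyset$, then $K$ is generated by $u$. No $\pi\ne1$ fixes $u$, so $K=L$ by Theorem (4.1.1).

Let $J\ne\emptyset$. The $h_i$ with $i\notin J$ are then linearly independent, so (c) gives $X_i\in K$ for $i\notin J$. By Theorem (4.1.1), $K\cap L=L^{\Pi'}$ for a subgroup $\Pi'$ that fixes every $i\notin J$.

We use the gauge fixing lemma of Drinfeld and Sokolov ([1, §6]; see [5, §3.1] for general $J$). It says that an operator $\partial_x-E-b$ with $b\in\mathfrak g^{(0)}\cap\mathfrak g_{\le0}$ is brought to a canonical form by a unique $N$-valued gauge transformation. Both the transformation and the canonical form are $\partial_x$-differential polynomials in $b$.

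By (1.3.1), $\Omega_1$ and $\Omega_1^{\mathfrak p}$ have the same canonical form $E+b^{\rm can}$. Its entries therefore lie in $K\cap L$. If $f$ is an invariant polynomial on $\mathfrak g^{(0)}$, the part of $f(E^{(0)}+b^{\rm can})$ that is free of derivatives of $u$ equals $f(E^{(0)}-u)=f(-u)$.

So each $\pi\in\Pi'$ fixes all polynomial invariants on $\mathfrak h$ of the Weyl group of $\mathfrak g^{(0)}$. It therefore acts on $\mathfrak h$ as an element of that Weyl group. It also permutes the simple roots $\alpha_j$, $j\in J$, so $\pi=1$. Hence $L\subset K$.

Comparing the two transformations to the canonical form shows that the coordinates of $n$ lie in $K$. By Theorem (2.1.1), these coordinates, $\mathcal A_{\mathfrak p}$ and $\mathcal T$ generate $\mathcal O^{\Gamma_Q\times\Gamma_+}$. This ring contains the entries of all $\Omega_j^{\mathfrak p}$. ∎

For individual solutions the main theorem takes the following form.

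**Corollary (5.1.2).** *Let $Y\in\mathcal T\setminus\mathbb C$. There is a nonzero $\Delta\in\mathbb C\{Y\}$ with the following property. If two holomorphic solutions of (3.1.2) on a connected domain give the same function $Y$, and $\Delta$ does not vanish identically on them, then they differ by an element of $\Pi_Y$.*

**Proof.** Consider the polynomial $\prod_{\pi\in\Pi_Y}\big(z-\sum_iz_iX_{\pi(i)}\big)$ in $z,z_0,\dots,z_\ell$. Its coefficients lie in $\mathbb C\langle Y\rangle$ by Theorem (4.1.1). Let $\Delta$ be a common denominator. The two solutions give the same polynomial over the field of meromorphic functions, and hence the same linear factors. ∎

**5.2** We close with examples. The first two also show that denominators are necessary.

**Example 1.** Let $\mathfrak g$ be of type $A_1^{(1)}$ and $J=\{1\}$. Put $X=X_0=X_1^{-1}$ and $p=(\log X)_x$, so that $p_y=2X-2X^{-1}$. The function $\xi_0$ of Theorem (5.1.1)(c) is the potential KdV variable of [3, Section 7.4].

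The KdV variable $Y=\frac14p_x+\frac18p^2$ has trivial stabilizer, so it generates $L$. In this case the formula is classical. One checks that $Y_y=X_x$ and $X_{xxx}=8YX_x+4Y_xX$, so
$$X=\frac{Y_{xxy}-8YY_y}{4Y_x}.$$
The constant solutions $X=1$ and $X=-1$ both have $Y=0$, so no polynomial formula exists.

**Example 2.** Let $\mathfrak g$ be of type $A_\ell^{(1)}$ with $\ell\ge2$, and take $Y=X_0$. Equation (3.1.2) gives the sum $X_1+X_\ell$ in terms of $Y$. By Theorem (4.1.1), the product $X_1X_\ell$ is also rational in the derivatives of $Y$, as is every function invariant under the reflection $i\mapsto-i$. The function $X_0+2X_1$ has trivial stabilizer and generates all of $L$, for every $\ell$.

For $\ell=2$, no single element generates $\mathcal T$ as a differential ring. The linearization of (3.1.1) at the constant solution $X_i=1$ is $\varphi_{xy}=3\varphi$ with $\varphi\in\mathfrak h$. The cotangent space there is thus free of rank two over $\mathbb C[\partial_x,\partial_y]/(\partial_x\partial_y-3)$. A single generator would make it cyclic.

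**Example 3.** Let $\mathfrak g$ be of type $A_3^{(1)}$ and $J=\{1,3\}$. This is the case in [3, Section 7.3] where $E_{-2}\in\mathfrak g^{(-1)}$, so that Proposition 7.3.2 of [3] does not apply. By Theorem (5.1.1)(d), three entries of $\Omega_1^{\mathfrak p}$ still determine every negative potential rationally.

**Example 4.** The group $\Pi$ is trivial for $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $A_{2\ell}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$. In these types the only differential subfields of $L$ are $\mathbb C$ and $L$.

**Remark.** Theorem (4.1.1) fails for Cartan matrices of finite type. For the Liouville equation $(\log X)_{xy}=2X$, put $p=(\log X)_x$. The function $p_x-\frac12p^2$ is killed by $\partial_y$, so $X$ is transcendental over the differential field it generates.

## Appendix A. Proof of Lemma (4.3.1)

We use the following part of [13, Theorem 3.5]. Let $k$ be a differential field whose $\partial_y$-constants form a differentially closed $\partial_x$-field. Every linear equation in $\partial_y$ over $k$ has a *parameterized Picard–Vessiot extension*, that is, a differential field generated over $k$ by a fundamental system of solutions and having no new $\partial_y$-constants. For any such extension, the fixed field of its group of differential $k$-automorphisms is $k$.

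**The group.** Let $\mathcal C$ be a differential closure of $\mathbb C$ with respect to $\partial_x$, and let $\partial_y$ act on it by zero. Let $\tilde L$ be the field of fractions of $L\otimes_{\mathbb C}\mathcal C$, and put $\tilde K=K\mathcal C$.

By Lemma (3.3.1), the $\partial_y$-constants of $L$ are $\mathbb C$, so $L\otimes\mathcal C$ has no nontrivial $\partial_y$-ideals. The denominators of a $\partial_y$-constant of $\tilde L$ form a nonzero $\partial_y$-ideal. Hence the $\partial_y$-constants of $\tilde L$ and of $\tilde K$ are $\mathcal C$.

Take a parameterized Picard–Vessiot extension of $\tilde L$ for the equation satisfied by $Z$. The space of solutions in it is finite-dimensional over $\mathcal C$ and contains $Z$. The differential field $F_0$ that this space generates over $\tilde K$ is a parameterized Picard–Vessiot extension of $\tilde K$. Let $G$ be its automorphism group, and let $F$ be the algebraic closure of $F_0$. The $\partial_y$-constants of $F$ are again $\mathcal C$.

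The fields $L$ and $\tilde K$ are linearly disjoint over $K$, so $Z$ is transcendental over $\tilde K$. The orbit $GZ$ is therefore infinite. Let $\mathcal W$ be its $\mathcal C$-span, and put $R=\tilde K\{\mathcal W\}\subset F_0$. The image of $G$ in $GL(\mathcal W)$ is infinite. It acts on $R$ by differential $\tilde K$-automorphisms, and every element of $R$ lies in a finite-dimensional invariant $\mathcal C$-subspace.

This image contains an infinite abelian subgroup $H$. This is clear if it has an element of infinite order. Otherwise it has an abelian subgroup of finite index, by the Jordan–Schur theorem [16, §36].

**A grading of $R$.** Decompose $R=\bigoplus_\chi R_\chi$ into generalized eigenspaces for the characters $\chi:H\to\mathcal C^\times$. Then $R_\chi R_{\chi'}\subset R_{\chi\chi'}$ and $\tilde K\subset R_1$.

The derivation $\partial_y$ is $\mathcal C$-linear, so it preserves each $R_\chi$. The same is true of $\partial_x$. Indeed, let $\sigma\in H$ and $c=\chi(\sigma)$. If $(\sigma-c)^kf=0$, then
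$$(\sigma-c)^{k+1}\partial_xf=\partial_x(\sigma-c)^{k+1}f+(k+1)(\partial_xc)(\sigma-c)^kf=0.$$
It follows that all characters occurring in $R$ lie in the finitely generated group $\Xi$ generated by those occurring in $\mathcal W$.

**Case 1: $\Xi$ is infinite.** Choose a nonzero homomorphism $m:\Xi\to\mathbb Z$, and put $\iota_0(f)=s^{m(\chi)}f$ for $f\in R_\chi$. This is a differential $\tilde K$-algebra homomorphism $R\to R[s,s^{-1}]$. Its specialization at any $c\in\mathcal C^\times$ is injective.

**Case 2: $\Xi$ is finite.** The common kernel of its elements has finite index in $H$, so it contains some $\sigma\ne1$. This $\sigma$ is locally unipotent on $R$. Put
$$\iota_0(f)=\sum_{k\ge0}\binom sk(\sigma-1)^kf\in R[s].$$
For $s=0,1,2,\dots$ this equals $\sigma^sf$, so $\iota_0$ is a differential $\tilde K$-algebra homomorphism. Its specialization at any $c\in\mathcal C$ is the identity plus a locally nilpotent map, and is therefore injective.

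In both cases $\iota_0(w)$ depends on $s$ for some $w\in\mathcal W$. Since $\iota_0$ is $\mathcal C$-linear, we may take $w=gZ$ with $g\in G$. The restriction of $\iota_0\circ g$ to $K\{Z\}$ has properties (a) and (b). ∎
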